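\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newcommand{\Prf}{\noindent{\bf Proof}.\quad }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Case}[1]{\medskip\noindent{\bfseries\boldmath #1}\ }

\title{Transitive and Co--Transitive Caps:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A {\em cap} in the projective space $PG(r,q)$, where $q=p^h$ with $p$ prime, is a set $\bar K$ of points meeting every line at most twice. To avoid trivialities we take $r\geq 2$ and $|\bar K|\geq 2$. Write $\bar G_0$ for the stabilizer of $\bar K$ in $P\Gamma L(r+1,q)$. The cap is {\em transitive} if it is an orbit of $\bar G_0$, and {\em co--transitive} if its complement is an orbit.

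We prove the theorem of Cossidente and King \cite{CK} in the following form.

\begin{theorem}\label{main}
A cap $\bar K$ in $PG(r,q)$ is transitive and co--transitive if and only if it is one of the following:
\begin{enumerate}
\item an elliptic quadric in $PG(3,q)$;
\item the Suzuki--Tits ovoid in $PG(3,2^h)$, with $h\geq 3$ odd;
\item a hyperoval in $PG(2,4)$;
\item the $11$--cap of the Golay code in $PG(4,3)$, with $\bar G_0\simeq M_{11}$;
\item the complement of a hyperplane in $PG(r,2)$.
\end{enumerate}
\end{theorem}

The statement differs from that in \cite{CK} in two ways. First, a sixth possibility is left open there: a union of Singer orbits with a one--dimensional semilinear group. We find that it contributes no further caps. Second, case 1 of \cite{CK} requires $q$ to be a square when $q$ is odd. That restriction is erroneous, since every elliptic quadric of $PG(3,q)$ is transitive and co--transitive (see \S\ref{ovoids}).

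The problem goes back to Hill's work on caps with $2$--transitive groups. The proof in \cite{CK} inspects Liebeck's list \cite{L} of affine groups of rank three, and so depends on the classification of finite simple groups. The proof below needs neither. One count of chords leaves only complements of hyperplanes, hyperovals, ovoids and the solutions of one Diophantine equation. That equation gives four sets of parameters, and three of them are ruled out by an automorphism of order $11$ or $43$.

Three of our intermediate statements are known. The reduction to the Diophantine equation is due to Calderbank \cite{C}, and starts from the character computation of Delsarte \cite{D}. The equation was solved by Tzanakis and Wolfskill \cite{TW1}, \cite{TW2}. Ovoids of even order with large groups were characterized by Tits \cite{Ti}, L\"uneburg \cite{Lu}, and Bagchi and Sastry \cite{BaS}. We give short proofs of all three rather than quoting them. The $p$--adic use of Pad\'e approximants is taken from Bennett and Scheerer \cite{BS}; here a telescoping sum replaces the usual estimates of their size. Apart from textbook algebra and number theory, we assume only the following classical results.

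\begin{result}\label{ovoid}{\rm\cite[Chapter 16]{H}, \cite{Ti}}
Let $\bar K$ be a $(q^2+1)$--cap in $PG(3,q)$, $q>2$. If $q$ is odd, then $\bar K$ is an elliptic quadric. If $q$ is even, then its tangent lines are the totally isotropic lines of a non--degenerate alternating form. If $q=2^h$ with $h\geq3$ odd, and $\sigma$ is the automorphism of $GF(q)$ with $s^{\sigma^2}=s^2$, then the points $(0,0,0,1)$ and $(1,s,t,s^{\sigma+2}+st+t^\sigma)$ form a cap with a $2$--transitive group, the Suzuki--Tits ovoid.
\end{result}

\begin{result}\label{golay}{\rm\cite[Chapters 16 and 20]{MS}}
(The ternary Golay code.) Up to equivalence, $PG(4,3)$ has just one set of $11$ points of which any four are independent. It is represented by the $11$th roots of unity in $GF(3^5)$. Its stabilizer is $M_{11}$, acting $4$--transitively.
\end{result}

\begin{result}\label{pade}{\rm\cite[Section 4]{BS}}
For $0\leq i\leq N$ put
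\[
P_i=\sum_{l=0}^{N-i}\binom{i+\frac12}{l}\binom{N-l}{i}z^l,\qquad
Q_i=\sum_{l=0}^{i}\binom{N-i-\frac12}{l}\binom{N-l}{N-i}z^l .
\]
Then the power series $P_i-Q_i\sqrt{1+z}$ is divisible by $z^{N+1}$.
\end{result}

Let $V$ be the underlying vector space, $v=q^{r+1}$ its order, and $K$ the set of non--zero vectors representing points of $\bar K$. Let $k$ and $m$ be the numbers of points on and off $\bar K$. For an additive character $\psi$ of $V$ we write $\psi(K)=\sum_{z\in K}\psi(z)$.

\begin{defin}
A {\em chord} is a line joining two points of $\bar K$. The cap has {\em chord--number} $c$ if every point off it lies on exactly $c$ chords.
\end{defin}

A co--transitive cap clearly has a chord--number $c\geq1$.

\begin{lemma}\label{count}
Suppose that $\bar K$ has chord--number $c$, and put $\mu=2c$. There are positive integers $a,w$ and a power $\Delta\geq q$ of $p$ such that, with $j=a-w$ and $\rho=v/\Delta^2$,
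\begin{gather}
\mu=q+\Delta-2a,\qquad (k-1)(q-1)=a(\Delta-a),\label{e1}\\
j\Delta=a^2+a-q,\qquad \rho\mu=w(w+1),\label{e2}\\
(\rho-j)\mu=(j-1)(j-q).\label{e3}
\end{gather}
Moreover $\psi(K)\equiv a-1\pmod\Delta$ for every $\psi$. The hyperplane sections of $\bar K$ have sizes $(k+a-1)/q$ and $(k+a-1-\Delta)/q$, and both sizes occur.
\end{lemma}

\Prf The number of ordered pairs in $K$ with sum $z$ is $|K|$ if $z=0$, is $q-2$ if $z\in K$, and is $\mu$ otherwise. Hence
\begin{equation}\label{e4}
\psi(K)^2+(\mu-q+2)\psi(K)+\mu-|K|=\mu\,\psi(V).
\end{equation}
A non--trivial $\psi$ is trivial on just one hyperplane $H$, and $\psi(K)=q|H\cap\bar K|-k$. So the quadratic on the left of (\ref{e4}) has integer roots $\theta\geq\theta-\Delta$, and $\theta\geq0$ because $\mu\leq|K|$.

By Fourier inversion, for $z\neq0$,
\[
v\,1_K(z)=\sum_\psi(\psi(K)-\theta)\overline{\psi(z)}
=|K|-\theta-\Delta{\sum}'\,\overline{\psi(z)},
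\]
where the last sum is over the non--trivial $\psi$ with $\psi(K)\neq\theta$. This sum is an algebraic integer. Taking $z$ outside $K$ and then in $K$, we see that $\Delta$ divides $|K|-\theta$ and $v$. The sum is not constant for $z\neq0$, so both roots occur for non--trivial $\psi$, and therefore $q\mid\Delta$.

Put $a=\theta+1$ and $|K|-\theta=w\Delta$. The sum of the roots and the value of the quadratic at $-1$ give (\ref{e1}), and hence the first equation of (\ref{e2}). The second is (\ref{e4}) for the trivial character. Finally $w(w+1)=(a-j)(a-j+1)=j\mu+(j-1)(j-q)$, which is (\ref{e3}).
\qed

\begin{lemma}\label{classes}
A cap having a chord--number belongs to one of these classes:
\begin{itemize}
\item[{\bf A1}] $q=2$ and $\bar K$ is the complement of a hyperplane;
\item[{\bf A2}] $r=2$, $k=q+2$ and $q\geq4$ is even;
\item[{\bf A3}] $r=3$, $k=q^2+1$ and planes meet $\bar K$ in $1$ or $q+1$ points;
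\item[{\bf B}] $a>q>2$, $j\in\{1,q\}$ and $(a^2+a-q)^2=jv$.
\end{itemize}
\end{lemma}

\Prf We use (\ref{e1})--(\ref{e3}) throughout. Note that $\rho$ is a power of $p$, possibly with negative exponent.

Let $q=2$. Then $\Delta\geq2a$, and $\Delta$ divides one factor of $(a-1)(a+2)$. So either $a=2$ and $\Delta=4$, giving A3, or $a=1$. In the latter case $k=\Delta=v/2$ and some hyperplane misses $\bar K$, giving A1.

Now let $q>2$. As $q\mid a(a+1)$, we have $a\geq q-1$. If $a=q-1$, then $\Delta\mid q(q-2)$. Either $\Delta=q$, which gives the excluded value $v=q^2$, or $p=2$ and $\Delta=2q$, which gives A2. So assume that $a\geq q$, whence $j\geq1$. We claim that $j\in\{1,q\}$.

{\em Suppose that $1<j<q$}, so that $\rho<j$. If $\rho\leq1$, then $w(w+1)\leq\mu\leq q-j\leq w$, which is absurd. Thus $\rho$ is a proper divisor of $q$. If $q\mid a$, then $q\mid\mu$ and so $q\mid j(j-1)$, which is impossible. Hence $q\mid a+1$, so $a\geq2q-1$ and $w\geq q$. Since $\rho\mid w(w+1)$, we have $j=a-w\equiv0$ or $-1\pmod\rho$, so $j\geq2\rho-1$. Now (\ref{e3}) gives $\mu\leq2(q-j)$, and $w(w+1)=\rho\mu<q^2$, a contradiction.

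{\em Suppose that $j>q$}, so that $e=\rho-j\geq1$. Write $w=\rho u-\delta$ with $u\geq1$ and $\delta\in\{0,1\}$. Then
\[
\mu=u(\rho u\pm1),\qquad \Delta=\mu+2w+2j-q>3\rho,
\]
so $\rho\mid\Delta$. If $u=1$, then $p$ is odd because $\mu$ is even, while $\Delta<5\rho$ forces $\Delta=4\rho$. Hence $u\geq2$. Put $E=e+\delta$. Modulo $\rho$ we have $E\equiv-a$, and so
\[
E(E-1)\equiv q,\qquad q+2E\equiv\pm u .
\]
The prime power $q$ satisfies $2<q<\rho$ and cannot equal $E(E-1)$. Therefore $E(E-1)>\rho$, and in particular $e\geq2$. On the other hand $\mu>u^2(j-1)$, so (\ref{e3}) gives $eu^2<j-q$. Thus
\[
\rho>q+e+eu^2\geq q+2E+u .
\]
The second congruence now forces $u=q+2E$, whence $\rho>u^2>E^2>\rho$. This contradiction proves the claim.

By (\ref{e3}) we now have $\rho=j$, so $(a^2+a-q)^2=j^2\Delta^2=jv$. If $a>q$, this is B. If $a=q$, then $j\Delta=q^2$ and $\Delta-q=\mu>0$, so $j=1$ and we have A3.
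\qed

We take the classes in turn. If $\bar K$ is transitive and co--transitive, then both $k$ and $m$ divide $|\bar G_0|$.

\section{The infinite classes A}

\subsection{The class A1}

The stabilizer of a hyperplane is transitive on the hyperplane and on its complement. This is case 5.

\subsection{The class A2}

Let $\bar K$ be a transitive, co--transitive hyperoval. Then $q+2$ divides $|P\Gamma L(3,q)|=hq^3(q^2-1)(q^3-1)$. So the odd number $2^{h-1}+1$ divides $27h$, and $q=4$ or $16$.

If $q=16$, then $17\mid m$. An element of order $17$ acts on $GF(16)\oplus GF(256)$ as $(x,z)\mapsto(x,\zeta z)$. Its orbits are a point, a line and the conics $z^{17}=\gamma x^2$. Hence deleting some point of $\bar K$ leaves a conic, and by transitivity so does deleting any point. This gives two distinct conics with $16$ common points, which is impossible.

In $PG(2,4)$ the sides of a quadrangle cover all but two points, so each quadrangle lies in only one hyperoval. The group of a hyperoval is therefore $4$--transitive on it. Every other point is the meet of two chords, so the hyperoval is co--transitive. This is case 3.

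\subsection{The class A3}\label{ovoids}

An elliptic quadric is given by the form $x_0x_3-u^{q+1}$, where $u\in GF(q^2)$. The maps $(x_0,u,x_3)\mapsto(x_0,\kappa u,\kappa^{q+1}x_3)$ multiply this form by every non--zero scalar. By Witt's theorem the quadric is transitive and co--transitive, for every $q$.

The Suzuki--Tits ovoid admits the maps ${\rm diag}(1,\kappa,\kappa^{\sigma+1},\kappa^{\sigma+2})$. Since $(\kappa^{\sigma+2})^{2-\sigma}=\kappa^2$, they are transitive on the points $(1,0,0,*)$ off the ovoid, which lie on one chord. By Result \ref{ovoid}, all chords are equivalent and every point lies on one. So this ovoid is also transitive and co--transitive.

Conversely, let $\bar K$ in class A3 be transitive and co--transitive. If $q=2$, it is a frame and hence an elliptic quadric. By Result \ref{ovoid} we may assume that $q\geq4$ is even.

If $q=4$ or $16$, then $k$ is prime and $\bar K$ is an orbit of an element of order $k$. We may then identify $V$ with $GF(q^4)$ so that $K=\{z:z^{q^2+1}\in GF(q)^*\}$. This is the elliptic quadric $z^{q^2+1}+z^{q^3+q}=0$ (compare \cite{E}). So assume that $q\neq4,16$.

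Put $\Gamma=\bar G_0\cap PGL(4,q)$. Choose coordinates $(x_0,u,x_3)$, with $u\in GF(q)^2$, in which $x=(0,0,1)$ and $o=(1,0,0)$ lie on $\bar K$ and the form of Result \ref{ovoid} is $B=x_0x_3'+x_3x_0'+\det(u,u')$. Then
\[
\bar K=\{x\}\cup\{(1,u,F(u)):u\in GF(q)^2\},
\]
where $F$ vanishes only at $0$. Thus $\bar K-\{x\}$ is an affine plane whose lines come from the planes on $x$. The stabilizer $\Gamma_x$ preserves $B$ up to scalars. It therefore acts faithfully by affine maps $u\mapsto Lu+b$, and these satisfy
\begin{equation}\label{eF}
F(Lu+b)=\det(L)F(u)+\det(Lu,b)+F(b).
\end{equation}

\Case{The case where some $g\neq1$ in $\Gamma$ fixes a plane pointwise.}
Here $g$ is a symplectic transvection, and its centre is off $\bar K$ because $\bar K$ is a cap. So every point off $\bar K$ is the centre of a transvection in $\Gamma$.

Represent any three points of $\bar K$ by vectors $z_1,z_2,z_3$ with $B(z_i,z_l)=1$ for $i\neq l$. For $\beta\neq0,1$, the transvection with centre $z_1+\beta z_2$ must interchange the first two points, so it sends $z_3$ to
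\[
(1+\beta^{-1})z_1+(1+\beta)z_2+z_3 .
\]
These are the other $q-2$ points of the plane section. Any quadratic form with polar form $B$ which vanishes at $z_1,z_2,z_3$ vanishes at them too. Choose such a form vanishing at $x$ and on a triangle of the affine plane. Its zeros in that plane are closed under joining by lines, so it vanishes on $\bar K$. A cap on a hyperbolic quadric has at most $2q+2$ points, so $\bar K$ is an elliptic quadric.

\Case{The remaining case.}
An element of $\Gamma_x$ fixing two affine points fixes an affine line pointwise, and hence a plane. So now only the identity of $\Gamma$ fixes three points of $\bar K$. As $k$ is odd, every involution fixes exactly one. An affine involution with $L\neq1$ has fixed points, so the involutions of $\Gamma_x$ are the non--trivial elements of its group $T$ of translations.

We first show that $|T|>2$. Since $q\mid m$ and $|\bar G_0:\Gamma|$ divides $h$, there is an involution in $\Gamma$. It fixes a line of $PG(3,q)$ pointwise, so $2m$ divides $|\bar G_0|$. A Sylow $2$--subgroup of $\Gamma$ thus has order at least $2q/h_2$, where $h_2$ is the $2$--part of $h$, and this exceeds $8$ as $q\neq4,16$. Having exponent at most $4$, the subgroup is neither cyclic nor quaternion, so it has more than one involution. It fixes a point of $\bar K$, which we may take to be $x$. Hence $|T|>2$.

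Let $y\neq x$ be a point of $\bar K$, let $i\in\Gamma_y$ be an involution, and let $1\neq t\in T$. Then $ti$ has odd order, for otherwise some involution would commute with $t$ and $i$ and so fix both $x$ and $y$. Hence an involution $g_t\in\langle t,i\rangle$ conjugates $t$ to $i$, and so interchanges $x$ and $y$. The products $g_tg_{t'}$ show that $\Gamma_{xy}$ is transitive on $T-\{1\}$ by conjugation.

Take a prime $\ell$ dividing $|T|-1$. Each affine point is the only affine fixed point of some element of order $\ell$. If $\Gamma_x$ had more than one affine orbit, their lengths would be both $0$ and $1$ modulo $\ell$ (Gleason's argument). So $\Gamma_x$ is a Frobenius group on the affine plane. Its kernel $E$ has order $q^2$ and contains $T$. Its complement $D=\Gamma_{xo}\leq GL(2,q)$ has odd order and is transitive on $T-\{1\}$.

Suppose that $E=T$, so that $D$ is transitive on non--zero vectors. As $|D|$ is odd, its absolutely irreducible constituents have odd degree, so $D$ is abelian. By Schur's lemma it is $GF(q^2)^*$. Now (\ref{eF}) gives $F(u)=F(1)u^{q+1}$, an elliptic quadric.

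Suppose that $E\neq T$. Then $E$ fixes exactly one direction. The group $D$ fixes this direction and, by Maschke's theorem, a second one. Write $u=(s,t)$ so that these are $s=0$ and $t=0$ respectively. The elements of $E$ have the form
\[
(s,t)\mapsto(s+e,\ t+\lambda s+e'),
\]
with square $(s,t)\mapsto(s,t+\lambda e)$. Outside $T$ this square is non--trivial, so by the transitivity of $D$ all of $T$ has $e=0$. Since $T$ is the kernel of $\lambda$, it has order exactly $q$ and is also the kernel of $e$. Thus $\lambda=\lambda(e)$ is an additive bijection. Rescale $t$ and $x_3$ so that $\lambda(1)=1$.

Conjugation by ${\rm diag}(\kappa,\kappa')\in D$ gives $\lambda(\kappa e)=\kappa'\kappa^{-1}\lambda(e)$. So $\kappa'=\kappa\lambda(\kappa)$ and $\lambda(\kappa e)=\lambda(\kappa)\lambda(e)$. As $\kappa'$ takes all non--zero values, so does $\kappa$, and $\lambda$ is a field automorphism $\sigma$. Applying (\ref{eF}) to $T$ and $D$, we get
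\[
F(s,t)=\gamma s^{\sigma+2}+st+\gamma't^\phi,\qquad\gamma\gamma'\neq0,
\]
where $\phi$ is additive and sends $\kappa^{\sigma+1}$ to $\kappa^{\sigma+2}$. Hence $\phi$ is also an automorphism. Applying (\ref{eF}) to $(s,t)\mapsto(s+1,t+s)$ at $(s,0)$ gives
\[
\gamma s^\sigma+(\gamma+1)s^2+\gamma's^\phi=0\quad\mbox{for all }s.
\]
Distinct automorphisms are linearly independent, so $\phi=\sigma$ and therefore $\kappa^{\sigma^2}=\kappa^2$. Then $h$ is odd and $\sigma$ is not squaring, so $\gamma=\gamma'=1$. This is the Suzuki--Tits ovoid, and we have cases 1 and 2.

\section{The equation for the class B}

\begin{lemma}\label{dio}
Let $q>2$ be a prime power, $a>q$ an integer and $A=a^2+a-q$. If $A^2$ is a power of $q$, then $(q,a)=(3,5)$ or $(4,11)$.
\end{lemma}

\Prf Write $A=q^n$ with $2n\in\mathbb Z$. Since $a^2<A<(a+1)^2$, we have $n>2$ and $A$ is not a square. So $q\neq16$, and $n$ is an odd integer unless $q$ is a square. Let $X$ be whichever of $a$ and $-a-1$ is divisible by $q$, and put $x=2X+1$. Then
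\[
x^2=4A+4q+1 .
\]

\Case{The case $q\geq25$.}
The Catalan series
\[
\alpha=\tfrac12(\sqrt{1+4q}-1)=q-q^2+2q^3-5q^4+14q^5-\cdots
\]
converges $p$--adically. As $(X-\alpha)(X+\alpha+1)=A$ and the second factor is a unit, $X\equiv\alpha\pmod A$. Also $|X|<q^{n/2}+1$.

If $n=5/2$, this forces $X=q$, contrary to $a>q$. If $3\leq n<10$, let $S$ be the sum of the terms of $\alpha$ of degree less than $d=\min(\lfloor n\rfloor,6)$. Since $n/2\leq d-5/4$, we have $|X|<\frac12q^{d-1}<|S|\leq14q^{d-1}$, contrary to $q^d\mid X-S$. Hence $n\geq21/2$.

Of the two integers $R$ with $n-1\leq R\leq n+\frac12$, choose the one with $(-1)^Rx<0$. Put $N=R-1$, $J=\lfloor N/2\rfloor$ and $M=\min(A,q^R)$. Evaluate the polynomials of Result \ref{pade} at $z=4q$, for $0\leq i\leq J$. As series in $q$, all of $P_i$, $Q_i$ and $\sqrt{1+4q}$ have integer coefficients, so
\[
P_i\equiv xQ_i\pmod M.
\]
Here $Q_i>0$ and $Q_0=1$. Put $\lambda_i=(-1)^R(P_i/Q_i-x)$. Comparison term by term gives $0<P_J/Q_J\leq R+2q$, so $0<\lambda_J<2.02\,q^{n/2}$.

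For $1\leq i\leq J$, the polynomial $P_{i-1}Q_i-P_iQ_{i-1}$ has degree $R$ and is divisible by $z^R$. From its leading coefficient, it equals $(-1)^Rc_iz^R$, where
\[
c_i=b_ib_{N-i}\,\frac{N-2i+\frac12}{N-i+1},\qquad b_i=4^{-i}\binom{2i}{i}.
\]
Thus $\lambda_{i-1}-\lambda_i=c_iz^R/(Q_{i-1}Q_i)>0$, and every $\lambda_iQ_i$ is a {\em positive} multiple of $M$. Consequently
\[
\frac1{\lambda_0}\leq\frac1M\leq\frac{b_0b_Nz^R}{M^2},\qquad
\frac1{\lambda_i}-\frac1{\lambda_{i-1}}
=\frac{c_iz^R}{\lambda_{i-1}Q_{i-1}\,\lambda_iQ_i}\leq\frac{c_iz^R}{M^2}.
\]
Since $\sum b_it^i=(1-t)^{-1/2}$, we have $\sum_{i=0}^Nb_ib_{N-i}=1$, and so $b_0b_N+c_1+\dots+c_J\leq\frac12$. Adding the inequalities gives $2M^2\leq\lambda_Jz^R$, whence
\[
M^2<1.01\,q^{n/2}(4q)^R .
\]
Put $g=\sqrt q/4\geq5/4$. For $R=n-1$, $n-\frac12$, $n$, $n+\frac12$ this says, respectively,
\[
g^{n-2}<4.04,\qquad g^{n-1}<2.02,\qquad g^n<1.01,\qquad g^{n-1}<8.08 .
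\]
All four are false, because $g^{n-2}>6.6$ and $g^{n-1}>8.3$.

\Case{The cases $q=5,7,8,11,13,17,19,23$.}
Here $n$ is odd, so $x^2\equiv-7\pmod{q+1}$. This is impossible when $3$ or $5$ divides $q+1$, which leaves $q=7,13$. For these, reduction modulo $9$ forces $n\equiv2\pmod3$. Then $n\equiv5\pmod6$ and $x^2\equiv5\pmod{q^2-q+1}$. But $5$ is not a square modulo $43$ or $157$.

\Case{The cases $q=3,9$.}
Here $x^2-3y^2=13$ or $37$ respectively, with $|y|=2\cdot3^i$. By unique factorization in $\mathbb Z[\sqrt3]$, we may change the signs of $x$ and $y$ so that
\[
x+y\sqrt3=(x_0+y_0\sqrt3)(2+\sqrt3)^l,\qquad (x_0,y_0)=(16,9)\mbox{ or }(343,198),
\]
with $l\in\mathbb Z$. Write $(2+\sqrt3)^l=T_l+U_l\sqrt3$, so that $y=x_0U_l+y_0T_l$. Suppose that $9\mid y$, and hence $9\mid U_l$. The first positive $U_l$ divisible by $9$ is $U_9=9\cdot85\cdot53$. So $9\mid l$ and $85\mid U_l$, and $T_l\equiv\pm1$ modulo each of $5$ and $17$. The Jacobi symbol $(y/85)$ therefore equals $(y_0/85)=1$, whereas $(\pm2\cdot3^i/85)=-1$. Thus $|y|\leq6$, and $A>q^2$ leaves $q=3$, $A=27$, $a=5$.

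\Case{The case $q=4$.}
Here $x^2-2y^2=17$ with $|y|=2^i$. Starting from $23+16\sqrt2$, we get in the same way $y=23U_l+16T_l$, where now $(3+2\sqrt2)^l=T_l+U_l\sqrt2$. The number $T_l$ is odd, and $U_l$ has the same $2$--part as $2l$. So if $32\mid y$, then $l\equiv8\pmod{16}$, and $y\equiv\pm23U_8\pmod{T_8}$. Here $T_8=665857$ and $U_8=2^4\cdot3\cdot17\cdot577$. The Jacobi symbols modulo $T_8$ of $-1,2,3,17,577$ are $1$, and that of $23$ is $-1$. This contradicts $|y|=2^i$. Hence $A=32$ or $128$, and only $A=128$, $a=11$ is a solution.
\qed

\section{The exceptional class B}

Lemmas \ref{count} and \ref{dio} leave four sets of parameters.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$q$&$a$&$j$&$\Delta$&$r$&$k$&$m$&hyperplane sections\\ \hline
3&5&3&9&4&11&110&5, 2\\ \hline
3&5&1&27&5&56&308&20, 11\\ \hline
4&11&4&32&5&78&1287&22, 14\\ \hline
4&11&1&128&6&430&5031&110, 78\\ \hline
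\end{tabular}
\end{center}

To exclude the last three we use a simple instance of the link between divisible weights and vanishing power sums, familiar from McEliece's theorem \cite{M}.

\begin{lemma}\label{sums}
Let $f$ be a product of $i\geq1$ additive maps from $V$ to a field of characteristic $p$. Suppose that $p=2$ and $2^i<\Delta$, or that $p=3$, $i=4$ and $\Delta=27$. Then $\sum_{z\in K}f(z)=0$.
\end{lemma}

\Prf Let $U$ be a subgroup of $V$ of index less than $\Delta$, and let $z\notin U$. Summing over the characters trivial on $U$, we have
\[
|K\cap(z+U)|=|V:U|^{-1}\sum_\psi(\psi(K)-a+1)\overline{\psi(z)},
\]
which is divisible by $p$ by Lemma \ref{count}. So a function which vanishes on $U$ and is constant on its cosets has sum $0$ over $K$.

Expand $f$ into monomials in coordinates over $GF(p)$. For $p=2$, each monomial is such a function, with $|V:U|\leq2^i$. For $p=3$, the identity $4st=(s+t)^2-(s-t)^2$ writes each monomial as a combination of terms $s^2t^2$, with $s$ and $t$ linear forms. These are such functions, with $|V:U|\leq9$.
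\qed

In the next three cases suppose that $\bar K$ is transitive and co--transitive. An element of $\bar G_0$ of order $11$ or $43$ lifts to a linear map of the same order.

\Case{The case $k=430$.}
An element of order $43$ is irreducible on $V$. So we may take $V=GF(2^{14})$, with $K$ a union of ten cosets of the multiplicative subgroup of order $3\cdot43=129$. On these cosets $z^{129}$ takes distinct non--zero values $\beta_1,\dots,\beta_{10}$. For $1\leq l\leq10$ the binary expansion of $l$ has at most three ones, so $z^{129l}=z^lz^{128l}$ is a product of at most six additive maps. By Lemma \ref{sums}, $\sum_i\beta_i^l=0$ for all these $l$. This contradicts the non--vanishing of the Vandermonde determinant.

\Case{The case $k=78$.}
Here $11\mid m$. An element of order $11$ acts on $V=GF(4)\oplus GF(4^5)$ as $(x,z)\mapsto(x,\zeta z)$. Its orbits on the hyperplane $x=0$ have length $11$, so this hyperplane contains $22$ points of $\bar K$. Their vectors form two cosets of the subgroup of order $33$, on which $z^{33}$ takes distinct values $\beta_1,\beta_2$. Both $x^3$ and $z^{33}$ are products of two additive maps. So Lemma \ref{sums} gives $0=\sum_K(1+x^3)z^{33}=\beta_1+\beta_2$, a contradiction.

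\Case{The case $k=56$.}
Again $11\mid m$, and an element of order $11$ acts in the same way on $GF(3)\oplus GF(3^5)$. Its only fixed point $(1,0)$ lies on $\bar K$, and $11$ points of $\bar K$ have $x=0$. The other $44$ points are $(1,z)$, with $z$ in four cosets of the group $C$ of $11$th roots of unity. On these cosets $z^{11}$ takes distinct values $\beta_1,\dots,\beta_4\in\pm C$. Lemma \ref{sums}, applied to $xz^{11}=x\cdot z\cdot z\cdot z^9$, gives $\sum\beta_i=0$. Any four elements of $C$ are independent by Result \ref{golay}, so two of the $\beta_i$ are negatives of each other. Then $\bar K$ contains three collinear points $(1,0)$, $(1,z)$, $(1,-z)$, a contradiction.

\Case{The case $k=11$.}
Here $c=1$, so any four points of $\bar K$ are independent. Thus $\bar K$ is the set of Result \ref{golay}, and $\bar G_0\simeq M_{11}$.

Conversely, the $55$ chords of that set cover each of the other $110$ points once. So it has a chord--number, and its parameters are those in the first row of the table. By $4$--transitivity, the $\binom{11}{4}/5=66$ hyperplanes containing five of its points form one orbit. The other $55$ contain two points each. By $2$--transitivity they correspond bijectively to the $55$ pairs, and so form a second orbit. A collineation group has as many orbits on points as on hyperplanes, so the cap is transitive and co--transitive. This is case 4, and the proof of Theorem \ref{main} is complete.

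\bigskip
\noindent{\it AMS Mathematics Subject Classification: Primary 51E22; Secondary 11D61, 20B25}

\noindent{\it Keywords and Phrases: Caps, ovoids, two--weight codes}

\end{document}
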